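\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fk}{\mathfrak k}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\res}{\operatorname{res}}

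\begin{document}

\title[Semigroup C*-algebras attached to function fields]{Classification and rigidity of semigroup C*-algebras attached to function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the C*-algebras of $ax+b$-semigroups over rings of $S$-integers in global function fields. A complete invariant is the class group with its partial zeta functions, together with ordinary K-theory. If there is only one infinite place, K-theory can be omitted, and the C*-algebra determines the function field whenever the genus is at least two and the field of constants is large in terms of the genus. In genus one, arbitrarily many fields can share the same C*-algebra.
\end{abstract}

\maketitle

\section{Introduction}

An integral domain $R$ gives rise to the $ax+b$-semigroup $R\rtimes R^\times$, where $R^\times=R\setminus\{0\}$. The left regular representation of this semigroup generates a C*-algebra $C^*_r(R\rtimes R^\times)$. For rings of integers in number fields, these algebras go back to \cite{CDL}. Li asked in \cite{Li1} how much of the field survives in the C*-algebra. Given the number of roots of unity, he recovered the zeta function from the K-theory of primitive ideals and their quotients, and deduced a rigidity theorem for Galois number fields. The restriction on roots of unity was removed in \cite{BL1}.

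These theorems give necessary conditions for isomorphism. A complete answer to Li's question should give a condition that is also sufficient. One would then like to know when that condition determines the field, Galois or not. This paper gives such an answer for global function fields.

Let $K$ be a global function field with field of constants $\F_q$, let $S$ be a finite non-empty set of places, and let $R$ be the ring of functions with no poles outside $S$. For $\fk$ in the class group $Cl(R)$, put $\zeta_R(s,\fk)=\sum_{\fa}|R/\fa|^{-s}$, summed over the integral ideals $\fa$ in $\fk$. Let $K',S',R'$ be a second such triple. Our main results are the following.

\begin{theorem}\label{main}
The following are equivalent.
\begin{enumerate}
\item[(i)] $C^*_r(R\rtimes R^\times)\cong C^*_r(R'\rtimes R'^\times)$.
\item[(ii)] These two C*-algebras are Morita equivalent.
\item[(iii)] There is a group isomorphism $\psi\colon Cl(R)\to Cl(R')$ such that $\zeta_R(s,\fk)=\zeta_{R'}(s,\psi\fk)$ for all $\fk$, and the two C*-algebras have isomorphic $K_0$-groups and isomorphic $K_1$-groups.
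\end{enumerate}
If $|S|=1$, the condition on K-groups in \textup{(iii)} can be omitted.
\end{theorem}

\begin{theorem}\label{rigid}
For every $g\ge2$ there is $q_0(g)$ with the following property. Suppose that $K$ has genus $g$, that $q\ge q_0(g)$ and that $S=\{\infty\}$. Then $C^*_r(R\rtimes R^\times)\cong C^*_r(R'\rtimes R'^\times)$ if and only if $S'$ consists of one place $\infty'$ and some field isomorphism $K\cong K'$ carries $\infty$ to a place linearly equivalent to $\infty'$.

In particular, the C*-algebra determines $K$. If $\infty$ has degree one, it determines $R$.
\end{theorem}

The assumption on the genus is needed.

\begin{theorem}\label{elliptic}
Let $E,E'$ be elliptic curves over $\F_q$, and let $R,R'$ be the coordinate rings of the complements of their origins. Then $C^*_r(R\rtimes R^\times)\cong C^*_r(R'\rtimes R'^\times)$ if and only if the groups $E(\F_q)$ and $E'(\F_q)$ are isomorphic. For $q$ prime, there are at least $q^{1/2-o(1)}$ pairwise non-isomorphic function fields which give rise to one and the same C*-algebra.
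\end{theorem}

We do not treat number fields, we do not make $q_0(g)$ explicit, and we leave open whether Theorem~\ref{rigid} holds for small $q$. We also do not know whether the K-groups in Theorem~\ref{main} are redundant for $|S|>1$.

Let us compare these results with earlier work. Reconstruction theorems without a Galois hypothesis have used either the canonical Cartan subalgebra \cite{BL2} (see also \cite{Li2}) or different C*-algebras \cite{KT,BT}. Theorem~\ref{rigid} uses the semigroup C*-algebra alone. For function fields, the ideal structure and the K-theory formula we start from are due to \cite{Li3,CEL}, and the simple quotient was studied in \cite{CL,Li4}. As noted in \cite{Li1}, Kirchberg's theorem classifies these algebras by ideal-related KK-theory, and the difficulty is to make that invariant computable. Theorem~\ref{main} does this for a family with an infinite non-Hausdorff primitive ideal space.

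On the arithmetic side, Zilber \cite{Zi} showed that a curve of genus at least two over an algebraically closed field is determined by the abstract group of points of its Jacobian, with the curve as a distinguished subset. Over $\overline{\F}_p$, this had been conjectured in \cite{BKT}; see \cite{CDH} for an extension. Booher and Voloch \cite{BV} used it to recover a curve from unramified $L$-functions over \emph{all} finite extensions of $\F_q$. The C*-algebra sees only $\F_q$ itself, so we prove the version we need directly (Theorem~\ref{curve}).

The strategy is as follows. As in \cite{Li1}, primes correspond to minimal non-zero primitive ideals, and the inclusions of ideals are described in K-theory by restriction maps. We map the semigroup C*-algebra to a simpler algebra, in which the additive group is replaced by a stabilized UHF algebra. In positive characteristic, restriction is locally nilpotent on what this map discards. Hence all non-zero ideals of the mapping cone have the same K-theory. From the simpler algebra we read off norms and ideal classes. Conversely, we show that up to ideal-related equivalence it depends on nothing else, and that the cone can be reattached using ordinary K-theory. For Theorem~\ref{rigid}, we detect tangency between translates of the theta divisor by counting rational points, and then apply a sum-product argument. Detecting tangency by a drop in the number of intersection points is an idea from the theory of Zariski geometries \cite{HZ}.

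Section~\ref{pre} contains preliminaries. Section~\ref{dense} deals with the stabilized UHF algebras, and Section~\ref{inv} extracts the arithmetic invariants. Theorems~\ref{main} and~\ref{elliptic} are proved in Section~\ref{class}, and Theorem~\ref{rigid} in Section~\ref{rec}. The appendix contains the sum-product lemma.

\section{Preliminaries}\label{pre}

\subsection{Function fields}
Let $k=\F_q$ have characteristic $p$. We write $\cP$ for the set of non-zero primes of $R$, $\cI$ for the group of fractional ideals, $Cl$ for the class group, and $N(\fa)=q^{\deg\fa}$ for the norm. The group $Cl$ is finite, each class contains infinitely many primes, and there are primes of every large degree \cite{Ro}. Let $\A$ be the restricted product of the completions $K_\fp$, $\fp\in\cP$, and let $\bar\fa$ be the closure of $\fa$ in $\A$. Put $K_S=\prod_{v\in S}K_v$. The field $K$ is dense in $\A$ and in $K_S$.

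Put $G=K^\times$, $\mu=k^\times$ and $n=|S|-1$. The unit group $R^*$ is isomorphic to $\mu\times\Z^n$, and $G/R^*$ is free abelian. So we can write $G=\mu\times\Gamma$, with $\Gamma$ free abelian on $\gamma_1,\gamma_2,\dots$, in such a way that $R^*=G_n$. Here $G_m=\mu\times\Gamma_m$ and $\Gamma_m=\langle\gamma_1,\dots,\gamma_m\rangle$. Objects attached to $R'$ carry a prime.

A \emph{matching} consists of a bijection $\beta\colon\cP\to\cP'$ and an isomorphism $\psi\colon Cl\to Cl'$ such that $N(\beta\fp)=N(\fp)$ and $[\beta\fp]=\psi[\fp]$ for all $\fp$.

\begin{lemma}\label{match}
An isomorphism $Cl\to Cl'$ preserves the partial zeta functions if and only if it is part of a matching. In that case $q=q'$ and $n=n'$.
\end{lemma}
\begin{proof}
We have $\sum_\fk\zeta_R(s,\fk)\,\fk=\prod_\fp(1-N(\fp)^{-s}[\fp])^{-1}$. By induction on the norm, this series and the numbers of primes of given norm and class determine each other. The norms generate $q^\Z$, and $n$ is the order of vanishing of $\sum_\fk\zeta_R(s,\fk)$ at $s=0$.
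\end{proof}

\subsection{The semigroup C*-algebra and its ideals}
For $\fa\in\cI$ and finite $F\subseteq\cP$, let $\fa^F$ be the set of non-zero elements of $\fa$ which lie in no $\fp\fa$ with $\fp\in F$. Let
\[
f_{\fa,F}\in\ell^\infty(G),\qquad e_{b+\fa,F}\in\ell^\infty(K\rtimes G)\quad(b\in K)
\]
be the characteristic functions of $\fa^F$ and $(b+\fa)\times\fa^F$. For fixed $F$, both families are closed under products, up to $0$. By the approximation theorem, no member is the supremum of finitely many strictly smaller ones. Hence both families are linearly independent \cite[\S2]{CEL}. Let $D^\times_F$ and $D_F$ be their closed linear spans. We omit $F$ when it is empty. Then $D_F^\times$ and $D_F$ are ideals of $D^\times$ and $D$.

Put $B=D\rtimes(K\rtimes G)$. We use the following results of \cite[\S2, Theorem~1.2 and its proof, Theorem~1.3]{Li3}; compare \cite[\S3]{Li1}. The algebra $A=C^*_r(R\rtimes R^\times)$ is the full corner $e_RBe_R$, and $A\cong A\otimes\cO_\infty$. Its primitive ideal space is the power set $X=2^{\cP}$, with basic open sets $U_F=\{Z: Z\cap F=\emptyset\}$, and
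\[
B(U_F)=D_F\rtimes(K\rtimes G).
\]

For a separable $G$-algebra $Q$, put $\cT(Q)=(D^\times\otimes Q)\rtimes G$. This is a C*-algebra over $X$, with $\cT(Q)(U_F)=(D^\times_F\otimes Q)\rtimes G$. By \cite[Corollary~3.14]{CEL}, multiplication with $e_{\fa,F}$ and $f_{\fa,F}$ induces isomorphisms
\begin{equation}\label{K1}
\begin{aligned}
\bigoplus_{[\fa]\in Cl}K_*(C^*(\fa\rtimes R^*))&\cong K_*(B(U_F)),\\
\bigoplus_{[\fa]\in Cl}K_*(Q\rtimes R^*)&\cong K_*(\cT(Q)(U_F)).
\end{aligned}
\end{equation}
The same result for the groups $K\rtimes\mu$ and $\mu$ gives
\begin{equation}\label{K2}
\bigoplus_{\fa\in\cI}K^\mu_*(C^*(\fa))\cong K^\mu_*(D_F\rtimes K),\qquad
\bigoplus_{\fa\in\cI}K^\mu_*(Q)\cong K^\mu_*(D_F^\times\otimes Q),
\end{equation}
where $K^\mu_*(-)=K_*(-\rtimes\mu)$. For $\fp\notin F$ we have
\[
e_{\fa,F\cup\{\fp\}}=e_{\fa,F}-\sum_{b\in\fa/\fp\fa}e_{b+\fp\fa,F},\qquad
f_{\fa,F\cup\{\fp\}}=f_{\fa,F}-f_{\fp\fa,F}.
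\]
So in \eqref{K2}, the inclusion of the algebra for $F\cup\{\fp\}$ into that for $F$ induces $1-T_\fp$, where $T_\fp$ maps the summand $\fa$ to the summand $\fp\fa$. In the second formula it does so by the identity. In the first it does so by restriction of modules from $\fa\rtimes\mu$ to $\fp\fa\rtimes\mu$, as in \cite[\S4]{Li1}.

\subsection{Bivariant K-theory}
We shall use four standard tools.

(T1) By the Pimsner--Voiculescu sequence and continuity, a class in $KK^{G_m}$ or $KK^G$ which induces an isomorphism on $K^\mu_*$ induces an isomorphism on the K-theory of the crossed products by $G_m$ or $G$. The same holds after tensoring with a flat module over the representation ring $\Rep(\mu)$.

(T2) A morphism in $KK^\Gamma$ or $KK^{\Gamma_m}$ is invertible as soon as it is a KK-equivalence \cite{HK,MN}. Thus $\C$ is equivalent to a shift of $C_0(\mathbb R^m)$ in $KK^{\Gamma_m}$, to the cone of $1-\gamma_{m+1}$ on $C_0(\Gamma_{m+1}/\Gamma_m)$ in $KK^{\Gamma_{m+1}}$, and to the homotopy colimit of the $C_0(\Gamma/\Gamma_m)$ in $KK^\Gamma$. Let $\mu$ act trivially on these algebras, and use that induction is left adjoint to restriction. For every separable $G$-algebra $Q$, we obtain:
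\begin{itemize}
\item $KK_*^{G_m}(\C,Q)\cong K_{*+m}(Q\rtimes G_m)$, naturally in $Q$;
\item every class in $KK^{G_m}(\C,Q)$ fixed by $\gamma_{m+1}$ extends to $G_{m+1}$;
\item $KK^G(\C,Q)\to\varprojlim_m KK^{G_m}(\C,Q)$ is surjective.
\end{itemize}

(T3) Let $E(X)$ be the triangulated category of \cite{DM}. The functor $\cT$, with values in $E(X)$, is homotopy invariant, stable and split exact, so it factors through $KK^G$. A morphism in $E(X)$ is invertible if it is invertible on the ideal of every open set \cite[Theorem~3.10]{DM}. All such ideals below satisfy the UCT, being algebras of amenable groupoids \cite{Tu} or mapping cones between them. The sets $U_F$ form a basis closed under intersection. By Mayer--Vietoris and continuity, a morphism between our algebras is therefore invertible if it induces an isomorphism on K-theory over every $U_F$.

(T4) Let $Q,Q'$ be separable, nuclear, stable and $\cO_\infty$-stable, with primitive ideal space $X$. Then $E(X;Q,Q')=KK(X;Q,Q')$ \cite{Ga1}, and every invertible element lifts to an isomorphism $Q\cong Q'$ \cite{Ki,Ga2}.

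\section{Crossed products by dense subspaces}\label{dense}

Let $r\in\Rep(\mu)$ be the regular representation, and put $\rho=1+r$ and $\Pi=\Rep(\mu)/\Z r$. The group $\Pi$ is free abelian. The map $\pi\mapsto(\dim\pi,\bar\pi)$ sends $\rho$ to $(q,1)$, and identifies $\cR=\Rep(\mu)[\rho^{-1}]$ with the ring
\[
\{(t,\bar\pi)\in\Z[1/p]\times\Pi:\ t\equiv\dim\bar\pi \bmod q-1\}.
\]

Let $W$ be a second countable locally compact $k$-vector space. The group $\mu$ acts freely on $W\setminus\{0\}$. Hence $K_1^\mu(C_0(W))=0$, and the rank function and the fibre at $0$ give
\begin{equation}\label{pairs}
K_0^\mu(C_0(W))=\{(f,\bar\pi)\in C_c(W,\Z)^\mu\times\Pi:\ f(0)\equiv\dim\bar\pi\bmod q-1\}.
\end{equation}
The direct image under the quotient by a finite subspace sums $f$ over the fibres and leaves $\bar\pi$ unchanged.

For the rest of this section, $W$ is not discrete, $V\subseteq W$ is a countable dense subspace, and $\cE=C_0(W)\rtimes V$. The letters $U,U'$ denote compact open subspaces of $W$.

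\begin{lemma}\label{uhf}
We have $K_1^\mu(\cE)=0$, and $K_0^\mu(\cE)$ is the free $\cR$-module generated by $[1_U]$. If $U'\subseteq U$, then $[1_U]=\rho^{\dim U/U'}[1_{U'}]$.
\end{lemma}
\begin{proof}
Write $V$ as an increasing union of finite subspaces $V_i$. Then $K_*^\mu(\cE)$ is the limit of the groups $K_*^\mu(C_0(W/V_i))$ under direct images. Give $U$ Haar measure one. The maps $(f,\bar\pi)\mapsto(\int f,\bar\pi)$ are compatible and define an $\Rep(\mu)$-linear map $K_0^\mu(\cE)\to\cR$. It sends $[1_{U'}]$ to $\rho^{-\dim U/U'}$, so it is surjective.

Any $f$ is supported in a compact open subspace $U_1$ and invariant under an open subspace $U_2\subseteq U_1$. For large $i$, the group $V_i\cap U_1$ maps onto $U_1/U_2$. Then the direct image of $f$ is constant on the image of $U_1$, and it vanishes if $\int f=0$. This proves injectivity.
\end{proof}

Suppose now that $G_m$ acts linearly on $W$, with $\mu$ acting by scalars, and that it preserves $V$ and Haar measure. An invariant $U$ gives an equivariant homomorphism $\C\to\cE$, $1\mapsto1_U$. We write $(1_U)_*$ for the induced map $K_*(C^*(G_m))\to K_*(\cE\rtimes G_m)$.

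\begin{lemma}\label{lambda}
There is a homomorphism $\lambda$ from $K_*(\cE\rtimes G_m)$ to an abelian group such that $\lambda$ composed with $K_0^\mu(\cE)\to K_0(\cE\rtimes G_m)$ is injective, and
\[
\lambda\circ(1_U)_*=\lambda\circ(1_{U'})_*\circ\rho^{\dim U/U'}
\]
for all invariant $U'\subseteq U$.
\end{lemma}
\begin{proof}
We define two components, both zero on $K_1$. The first is induced by the trace on $\cE\rtimes G_m$ given by Haar measure. It takes the value $\int f/(q-1)$ on $(f,\bar\pi)$. Its composition with $(1_U)_*$ is the measure of $U$ times the canonical trace of $C^*(G_m)$, and $\rho$ multiplies the latter by $q$.

The ring $\Pi_\Q=\Pi\otimes\Q$ is a direct factor of $\Rep(\mu)\otimes\Q$. By \eqref{pairs} and Lemma~\ref{uhf}, the inclusion $C_0(W)\to\cE$ and the evaluation $C_0(W)\to\C$ at $0$ both induce isomorphisms on $K^\mu_*(-)\otimes_{\Rep(\mu)}\Pi_\Q$. Using (T1) and the projection $G_m\to\mu$, we get the second component
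\[
K_0(\cE\rtimes G_m)\to K_0(C^*(G_m))\otimes_{\Rep(\mu)}\Pi_\Q\to\Pi_\Q.
\]
It takes the value $\bar\pi$ on $(f,\bar\pi)$. Its composition with $(1_U)_*$ does not depend on $U$, and $\rho=1$ in $\Pi$. Both assertions follow.
\end{proof}

Let $\partial_i\in KK^G_1(\C,\C)$ be the pull-back of a generator of $KK_1^\Z(\C,\C)$ along the $i$-th coordinate $G\to\Z$. The classes $\partial_1,\dots,\partial_m$ act naturally on the K-theory of crossed products by $G_m$. On
\[
K_*(C^*(G_m))=\Lambda_m\otimes\Rep(\mu),\qquad \Lambda_m=\textstyle\bigwedge^*\Z^m,
\]
they act, up to sign, as the contractions with the dual basis.

\begin{lemma}\label{socle}
Suppose that $\xi\in KK^{G_m}(\C,\cE)$ restricts to $[1_U]\in K_0^\mu(\cE)$.
\begin{enumerate}
\item[(a)] $\xi$ induces an isomorphism $\Lambda_m\otimes\cR\cong K_*(\cE\rtimes G_m)$, which takes $1\otimes\cR$ onto the image of $K_0^\mu(\cE)$.
\item[(b)] Every non-zero subgroup of $K_*(\cE\rtimes G_m)$ invariant under all $\partial_i$ contains a non-zero element of that image.
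\item[(c)] If $U'\subseteq U$ are invariant, then $(1_U)_*=\rho^{\dim U/U'}(1_{U'})_*$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from Lemma~\ref{uhf} and (T1). For (b), take a non-zero element and contract it with one of its monomials of highest degree. In (c), the image of the difference of the two maps is invariant under the $\partial_i$ and is annihilated by $\lambda$. So it is zero by (b).
\end{proof}

The next result will let us compare different fields. It does not require an invariant compact open subspace.

\begin{proposition}\label{unit}
Let $G$ act linearly on $W$, with $\mu$ acting by scalars, preserving $V$ and Haar measure. Then some $\xi\in KK^G(\C,\cE)$ restricts to $[1_U]\in K_0^\mu(\cE)$.
\end{proposition}
\begin{proof}
Suppose that $[1_U]$ has been extended to $\xi_m\in KK^{G_m}(\C,\cE)$. Let $I$ be the image of $1-\gamma_{m+1}$ on $K_*(\cE\rtimes G_m)$. It is invariant under the $\partial_i$, and it maps to zero in $K_*(\cE\rtimes G_{m+1})$. But $K_0^\mu(\cE)$ injects into the latter group, by Lemma~\ref{lambda} for $m+1$. So $I=0$ by Lemma~\ref{socle}(b). By (T2), $\gamma_{m+1}$ fixes $\xi_m$, so $\xi_m$ extends to $G_{m+1}$, and the resulting sequence comes from a class $\xi$.
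\end{proof}

\section{K-theoretic invariants}\label{inv}

Put $\cD=C_0(\A)\rtimes K$ and $\bar B=\cT(\cD)$. The assignment $e_{b+\fa}\mapsto f_\fa\otimes1_{b+\bar\fa}$ is multiplicative and equivariant. By linear independence it extends to a homomorphism $D\to D^\times\otimes C_0(\A)$, which sends $e_{b+\fa,F}$ to $f_{\fa,F}\otimes1_{b+\bar\fa}$. We obtain a homomorphism
\[
j\colon B\to\bar B
\]
of C*-algebras over $X$. In \eqref{K1} and \eqref{K2}, for every $F$, it acts on the summand $\fa$ through $j_\fa\colon C^*(\fa)\to\cD$, $u_b\mapsto1_{\bar\fa}u_b$. As $j_*$ commutes with $T_\fp$, we have $(j_\fa)_*=(j_{\fp\fa})_*\circ\res$ on $K_0^\mu$.

\begin{lemma}\label{nil}
The map $(j_\fa)_*\colon K_0^\mu(C^*(\fa))\to K_0^\mu(\cD)$ is surjective. For every $\fp$, each element of its kernel is annihilated by restriction to $\fp^l\fa$ for large $l$.
\end{lemma}
\begin{proof}
We have $C^*(\fa)=C(\hat\fa)$, where $\hat\fa$ is a compact $k$-vector space. Restriction to $\fb=\fp^l\fa$ is the direct image along $\hat\fa\to\hat\fb$. Take $y=(f,\bar\pi)$ as in \eqref{pairs}. The function $f$ factors through the dual of a finite subspace $V_0\subseteq\fa$. Once $V_0\cap\fb=0$, the direct image of $f$ is the constant $N(\fp)^l\int f$, for the Haar probability measure. Then $\res(y)$ is the element $\rho^{l\deg\fp}(\int f,\bar\pi)$ of $\Rep(\mu)\subseteq K_0^\mu(C^*(\fb))$. By Lemma~\ref{uhf},
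\[
(j_\fa)_*(y)=\rho^{l\deg\fp}\big(\textstyle\int f,\bar\pi\big)[1_{\bar\fb}]=\big(\textstyle\int f,\bar\pi\big)[1_{\bar\fa}].
\]
Both claims follow, since $(\int f,\bar\pi)$ takes all values in $\cR$.
\end{proof}

Let $C_j$ be the mapping cone of $j$, and put
\[
\cM=(\Lambda_n\otimes\cR)[Cl],\qquad
\cM^\flat=\big(1\otimes\cR+\Lambda_n\otimes\Rep(\mu)\big)[Cl]\subseteq\cM.
\]
The quotient $\cM/\cM^\flat$ is a direct sum of copies of $\Z[1/p]/\Z$, so it is divisible.

\begin{proposition}\label{structure}
Let $F\subseteq\cP$ be finite.
\begin{enumerate}
\item[(a)] The projections $f_{\fa,F}\otimes1_{\bar\fa}$ induce an isomorphism $\cM\cong K_*(\bar B(U_F))$. For $\fp\notin F$, the inclusion of $\bar B(U_{F\cup\{\fp\}})$ induces multiplication by $1-\rho^{\deg\fp}[\fp]$.
\item[(b)] The inclusion $C_j(U_F)\to C_j$ induces an isomorphism in K-theory.
\item[(c)] The image of $j_*\colon K_*(B(U_F))\to\cM$ is $\cM^\flat$, and $j_*[e_R]=r[R]$.
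\item[(d)] $K_*(B)$ is the direct sum of its torsion subgroup and a graded free abelian group $M$. The even part of $M$ has infinite rank and contains $[e_R]$ as a primitive element. The map $j_*$ is injective on the odd part of $M$. If $n=0$, there is no torsion.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) The subspaces $\bar\fa$ are $R^*$-invariant, so the isomorphism comes from \eqref{K1} and Lemma~\ref{socle}(a). Replacing $\fa$ by another ideal in its class changes the embedding of $C^*(R^*)$ by an inner automorphism. The formula for the inclusion follows from $f_{\fa,F\cup\{\fp\}}=f_{\fa,F}-f_{\fp\fa,F}$ and Lemma~\ref{socle}(c).

(b) We have $C_j(U_F)=Q_F\rtimes G$, where $Q_F$ is the mapping cone of $D_F\rtimes K\to D_F^\times\otimes\cD$. By \eqref{K2} and Lemma~\ref{nil}, $K_1^\mu(Q_F)=0$ and $K_0^\mu(Q_F)=\bigoplus_{\fa\in\cI}\ker(j_\fa)_*$. On this group $T_\fp$ is locally nilpotent, so $1-T_\fp$ is bijective. Now use (T1).

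(c), (d) Evaluation at the trivial character gives a splitting
\[
K_*(C^*(\fa\rtimes R^*))=K_*(C^*(R^*))\oplus M_\fa,\qquad M_\fa=K_*\big(C_0(\hat\fa\setminus\{0\})\rtimes R^*\big).
\]
The first summand is mapped isomorphically onto $\Lambda_n\otimes\Rep(\mu)$. The class of its unit is the primitive element $r$.

The group $K_0^\mu(C_0(\hat\fa\setminus\{0\}))=C_c(\hat\fa\setminus\{0\},\Z)^\mu$ is torsion-free, and $K_1^\mu$ vanishes. After tensoring with $\C$, the former has the basis $\sum_{\zeta\in\mu}(u_{\zeta b}-1)$, $b\in(\fa\setminus\{0\})/\mu$, which $\Gamma_n$ permutes freely. By the Pimsner--Voiculescu sequence, $M_\fa\otimes\C$ is the space of $\Gamma_n$-coinvariants. It lies in even degree and has a basis indexed by the infinite set $(\fa\setminus\{0\})/R^*$. In particular, the image of $M_\fa$ lies in $1\otimes\cR$ rationally, and hence integrally. Together with Lemma~\ref{nil}, this proves (c).

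It remains to see that $M_\fa$ modulo torsion is free. Distinct $R^*$-orbits in $\fa$ generate distinct ideals. So any finitely many orbits remain distinct in $\fa/\fb$ for some non-zero ideal $\fb\subseteq\fa$. Thus the $R^*$-invariant functionals on the algebras $\C[\fa/\fb]=C(\fb^\perp)$ separate the points of $M_\fa\otimes\C$. They are spanned by the sums over finite $R^*$-orbits $O\subseteq\hat\fa$. Up to the factor $q-1$, such a sum is the homomorphism $M_\fa\to\Z$ given by the representation on $\ell^2(O)$. So $M_\fa$ modulo torsion is a countable subgroup of a product of copies of $\Z$, and it is free by Specker's theorem.
\end{proof}

\begin{proposition}\label{necessary}
If $A$ and $A'$ are Morita equivalent, then there is a matching.
\end{proposition}
\begin{proof}
The equivalence induces a homeomorphism $X\to X'$. It preserves inclusion, so it comes from a bijection $\beta\colon\cP\to\cP'$. We get isomorphisms $\phi_F\colon K_*(B(U_F))\to K_*(B'(U_{\beta F}))$ compatible with inclusions of ideals.

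We claim that the kernel of $j_*$ on $K_*(B(U_F))$ is the intersection of the images of the groups $K_*(B(U_{F\cup\{\fp\}}))$, $\fp\notin F$. The kernel lies in these images by Proposition~\ref{structure}(b). Conversely, for principal $\fp$ we have $1-\rho^{\deg\fp}[\fp]=(1-N(\fp),0)$. As $N(\fp)\to\infty$, the images of these multipliers on $\cM$ have trivial intersection. This proves the claim.

So each $\phi_F$ descends to an isomorphism $\cM^\flat\to\cM'^\flat$. The prime $p$ is the only one for which $\cM^\flat$ has a non-zero $p$-divisible subgroup. The largest such subgroup is $r\cR[Cl]$, which we identify with $\cL=\Z[1/p][Cl]$. On it, $\rho$ acts as $q$. Hence $p=p'$. Using $F=\emptyset$ and $F=\{\fp\}$, we obtain a group isomorphism $\phi\colon\cL\to\cL'$ such that
\begin{equation}\label{images}
\phi\big((1-N(\fp)[\fp])\cL\big)=(1-N(\beta\fp)[\beta\fp])\cL'\qquad\text{for all }\fp.
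\end{equation}
In particular $Cl$ and $Cl'$ have the same order $h$.

Let $c\in Cl$ have order $o$, and let $N>1$ be a power of $p$. Then
\begin{equation}\label{quot}
\cL/(1-Nc)\cL\cong\big(\Z/(N^o-1)\big)^{h/o},
\end{equation}
with one summand for each coset of $\langle c\rangle$, on which $c$ acts as $N^{-1}$. This group and $h$ determine $N$ and $o$; it is trivial only if $N=2$ and $o=1$. So $\beta$ preserves norms and the orders of classes.

Suppose that $([\fp],[\beta\fp])=(c,c')$ for infinitely many $\fp$. We have
\[
\phi(1-Nc)=(1-Nc')\phi+N(c'\phi-\phi c).
\]
By \eqref{images}, the image of $c'\phi-\phi c$ lies in $(1-Nc')\cL'$ for arbitrarily large $N$. But these subgroups have trivial intersection. Indeed, let $v\in\Z[Cl']$ lie in $(1-Nc')\cL'$. Then $(1-Nc')^{-1}v$ has coefficients in $\Z[1/p]\cap(N^o-1)^{-1}\Z=\Z$, and its Euclidean norm is at most $\|v\|/(N-1)$. For large $N$ this forces $v=0$. Therefore $\phi c\phi^{-1}=c'$.

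Every element of $Cl$, and every element of $Cl'$, occurs in such a pair. So conjugation by $\phi$ defines an isomorphism $\psi\colon Cl\to Cl'$. Finally, let $\fp$ be arbitrary, with $N=N(\fp)$, $c=[\fp]$ and $c'=[\beta\fp]$. Now \eqref{images} reads $(1-N\psi(c))\cL'=(1-Nc')\cL'$. So $\psi(c)$ and $c'$ have the same image in $\cL'/(1-Nc')\cL'$. By \eqref{quot}, distinct classes have distinct images unless $N^o=2$, and in that case $c$ and $c'$ are both trivial. Hence $\psi(c)=c'$.
\end{proof}

\section{Classification}\label{class}

Suppose that a matching is given. We use it to identify $\cP$, $X$, $\cI$ and $Cl$ with their primed versions. Principal ideals correspond, and $q=q'$ and $n=n'$. So we may also identify $k=k'$ and $G=G'$, compatibly with $\mu$, $R^*$ and the maps to $\cI$. Then $D^\times=D'^\times$, and the two rings give the same functor $\cT$ and the same groups $\cM$ and $\cM^\flat$.

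\begin{proposition}\label{bar}
There is an invertible $\bar\alpha\in E(X;\bar B,\bar B')$ which induces the identity on $\cM$.
\end{proposition}
\begin{proof}
Put $\cD_S=C_0(K_S)\rtimes K$. By the product formula, $G$ preserves Haar measure on $\A\times K_S$. Since the matching preserves norms, $G$ also preserves Haar measure on $K_S\times\A'$. Proposition~\ref{unit} gives classes $\xi\in KK^G(\C,\cD\otimes\cD_S)$ and $\xi'\in KK^G(\C,\cD_S\otimes\cD')$. Consider
\[
\cD\xrightarrow{\ 1\otimes\xi'\ }\cD\otimes\cD_S\otimes\cD'\xleftarrow{\ \xi\otimes1\ }\cD'.
\]
By Lemma~\ref{uhf}, both arrows are isomorphisms on $K_*^\mu$, because they take generators to generators. By (T1), \eqref{K1} and (T3), they become invertible after applying $\cT$. This gives an invertible $\alpha_1\in E(X;\bar B,\bar B')$.

The same arrows give an isomorphism $K_*(\cD\rtimes R^*)\to K_*(\cD'\rtimes R^*)$. Identify both sides with $\Lambda_n\otimes\cR$ by means of $1_{\bar R}$ and $1_{\bar R'}$. We get an even $\cR$-linear automorphism commuting with the $\partial_i$. Now $\Lambda_n\otimes\cR$ is free of rank one over the exterior algebra on $\partial_1,\dots,\partial_n$ with coefficients in $\cR$. So our automorphism is multiplication by an even unit $c$ of that algebra. By Lemma~\ref{socle}(c), $(1_{\bar\fa})_*=\rho^{-\deg\fa}(1_{\bar R})_*$ for both rings. Hence $\alpha_1$ acts by $c$ on every summand of $\cM$.

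Through $\cT$, the ring $\Rep(\mu)$ and the $\partial_i$ act on $\bar B'$ in $E(X)$, and $\rho$ acts invertibly by (T3). So $c$ is induced by an endomorphism of $\bar B'$, which is invertible by (T3). Compose $\alpha_1$ with its inverse.
\end{proof}

\begin{lemma}\label{swindle}
Let $M,M'$ be free abelian of countably infinite rank. Let $\pi,\pi'$ map them onto the same torsion-free group of finite rank. Let $e\in M$ and $e'\in M'$ be primitive, with $\pi e=\pi'e'$. Then there is an isomorphism $\phi\colon M\to M'$ with $\pi'\phi=\pi$ and $\phi e=e'$.
\end{lemma}
\begin{proof}
Extend $e$ to a basis and divide the other basis vectors into large finite blocks. The span of each block contains a primitive vector in $\ker\pi$. Thus $M=M_1\oplus M_2$, where $e\in M_1$, $M_2\subseteq\ker\pi$, and both summands have infinite rank. Do the same for $M'$.

Choose $s\colon M_1\to M_1'$ and $t\colon M_1'\to M_1$ with $\pi's=\pi$, $\pi t=\pi'$, $se=e'$ and $te'=e$. Identify $M_2$ with $M_1'$, and $M_2'$ with $M_1$, by arbitrary isomorphisms. Define $\phi(x,y)=(v,u-tv)$, where $u=x-ty$ and $v=y+su$. This map is invertible, $\pi'v=\pi x$, and $\phi(e,0)=(e',0)$.
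\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Clearly (i) implies (ii). By Proposition~\ref{necessary} and Lemma~\ref{match}, (ii) implies (iii). Now assume that there is a matching, and that the graded torsion subgroups of $K_*(B)$ and $K_*(B')$ are isomorphic. If $|S|=1$, the latter is automatic by Proposition~\ref{structure}(d). We prove (i).

By Proposition~\ref{structure}(c),(d), there is a graded isomorphism $K_*(B)\to K_*(B')$ which commutes with the maps to $\cM$ and takes $[e_R]$ to $[e_{R'}]$. Indeed, torsion maps to zero, the odd free parts map isomorphically onto the same group, and Lemma~\ref{swindle} applies to the even free parts. By the UCT, this isomorphism lifts to an invertible $\phi\in E(B,B')$.

The class $j'\phi-\bar\alpha j\in E(B,\bar B')$ vanishes on K-theory, so it lies in the term $\Ext(K_*(B),\cM)$ of the UCT. The map
\[
\Ext(K_*(B),K_*(B'))\to\Ext(K_*(B),\cM)
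\]
is surjective, because $\Ext$ is right exact and $\cM/\cM^\flat$ is divisible. So we can change $\phi$, without changing its effect on K-theory, to achieve $j'\phi=\bar\alpha j$ in $E(B,\bar B')$.

We next lift $\phi$ to $E(X)$. The point $\emptyset\in X$ lies in every non-empty open set. Let $C^\circ$ be the algebra $C_{j'}$ with $C^\circ(U)=C_{j'}$ for all non-empty open $U$. Every asymptotic morphism into $C^\circ$ respects the structure over $X$, so $E_*(X;B,C^\circ)=E_*(B,C_{j'})$. The identity map $C_{j'}\to C^\circ$ is invertible in $E(X)$, by Proposition~\ref{structure}(b) and (T3). Hence the forgetful map
\begin{equation}\label{forget}
E_*(X;B,C_{j'})\to E_*(B,C_{j'})
\end{equation}
is bijective.

Compare the long exact sequences of the triangle $C_{j'}\to B'\to\bar B'$ in $E(X)$ and in $E$. By \eqref{forget}, the boundary of $\bar\alpha j\in E(X;B,\bar B')$ vanishes. So $\bar\alpha j=j'\alpha$ for some $\alpha\in E(X;B,B')$. The difference $\phi-\alpha\in E(B,B')$ comes from $E(B,C_{j'})$. Using \eqref{forget} again, we can arrange that $\alpha$ lifts $\phi$.

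Complete $(\alpha,\bar\alpha)$ to a morphism of triangles in $E(X)$. By the five lemma, the map $C_j\to C_{j'}$ is an isomorphism on K-theory. By Proposition~\ref{structure}(b), it is then an isomorphism on K-theory over every $U_F$. By the five lemma, so is $\alpha$. Thus $\alpha$ is invertible.

By (T4), there is an isomorphism between the stabilizations of $A$ and $A'$ which takes $[1_A]$ to $[1_{A'}]$. Full properly infinite projections with the same $K_0$-class are equivalent. Therefore $A\cong A'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{elliptic}]
Here $Cl=E(k)$. Integral ideals of degree $d$ in the class $\fk$ correspond to effective divisors in the class $\fk+d\infty$ which avoid $\infty$. By Riemann--Roch, their number depends only on $q$, on $d$, and on whether $\fk$ is trivial. So every isomorphism $E(k)\cong E'(k)$ preserves the partial zeta functions, and Theorem~\ref{main} gives the first claim.

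For $q$ prime, the $q$ possible $j$-invariants give pairwise non-isomorphic function fields. The group $E(k)$ is of the form $\Z/a\times\Z/b$, with $a\mid q-1$ and $|ab-q-1|\le2\sqrt q$. This leaves at most $q^{1/2+o(1)}$ groups.
\end{proof}

\section{Recovering the curve}\label{rec}

The notation of this section is independent of the preceding ones. Curves are smooth, projective and geometrically connected. Theorem~\ref{rigid} will follow from the next statement.

\begin{theorem}\label{curve}
For $g\ge2$ there is $q_0(g)$ such that the following holds. Let $C,C'$ be curves of genus $g$ over $k=\F_q$, with $q\ge q_0(g)$. Then every group isomorphism $\psi\colon\Pic(C)\to\Pic(C')$ which preserves degrees and $h^0$ is induced by an isomorphism of schemes $C\to C'$, not necessarily $k$-linear.
\end{theorem}

\subsection{Split divisors}
Let $\kappa$ be the canonical class and $\Theta\subseteq\Pic^{g-1}$ the theta divisor. The map $\psi$ sends $\kappa$ to $\kappa'$, and induces bijections $C(k)\to C'(k)$ and $\Theta(k)\to\Theta'(k)$. We use the following classical facts, valid in all characteristics \cite{Ke,Mi}.
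\begin{itemize}
\item The map $C^{(d)}\to\Pic^d$ is an isomorphism onto its image over the locus $h^0=1$.
\item $\Theta$ is geometrically irreducible, invariant under $E\mapsto\kappa-E$, and invariant under no non-zero translation.
\item $\Theta$ is smooth exactly where $h^0(E)=1$. There its conormal space is spanned by the regular differential $\omega_E$, unique up to scalars, which vanishes on the effective divisor in $|E|$. We write $H_E$ for the divisor of $\omega_E$.
\item For $M\in\Pic^g$, the pull-back of $\cO(\Theta)$ under $x\mapsto M-x$ is $M$. If $h^0(M)=1$, the pull-back of $\Theta$ is the divisor in $|M|$.
\end{itemize}

All implied constants depend only on $g$, and $q$ is large. Every variety and morphism below occurs in a family of finite type over $\Z$ which depends only on $g$, built over the Hilbert scheme of tricanonical curves. So finite fibres have bounded size, and the Lang--Weil estimates are uniform \cite[Theorem~7.7.1]{Po}. In particular, a variety of dimension $d$ has $O(q^d)$ rational points.

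Following \cite{JTWY}, call a subset of $V(k)$ \emph{\'etale-open} if it is the image of $V_1(k)$ under an \'etale morphism $V_1\to V$, here taken from such a family. This property is preserved by finite intersections, by preimages, and by images under \'etale maps. A component through a smooth rational point is geometrically irreducible. So Lang--Weil gives:
\begin{quote}
$(*)$ An \'etale-open set containing a point at which $V$ is smooth of dimension $d$ has $\gg q^d$ elements.
\end{quote}
We can therefore \emph{perturb} such a point within the set, so as to avoid a subvariety of smaller dimension.

A divisor is \emph{split} if it is a sum of distinct rational points. Call $E\in\Theta(k)$ \emph{good} if $h^0(E)=1$ and $H_E$ is split. Call $M\in\Pic^g(k)$ \emph{good} if $h^0(M)=1$ and the divisor in $|M|$ is split. The map $C^d\to C^{(d)}$ is \'etale off the diagonals. Hence the split canonical divisors, the good $E$ and the good $M$ form \'etale-open subsets of $|\kappa|$, $\Theta$ and $\Pic^g$.

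\begin{lemma}\label{split}
There is a split canonical divisor.
\end{lemma}
\begin{proof}
If $C$ is hyperelliptic, add up $g-1$ distinct split fibres of the double cover. From now on, let $C$ be non-hyperelliptic.

Let $g=3$. For $Q\in C(k)$, the pencil $|\kappa-Q|$ defines a separable map of degree $3$. If this map is geometrically Galois, its group determines $Q$. As $\operatorname{Aut}(C_{\bar k})$ has bounded order, we can choose $Q$ with geometric monodromy group $S_3$. The curve of ordered reduced fibres is then geometrically irreducible. So there is a split fibre not containing $Q$, and we add $Q$ to it.

Let $g\ge4$. By Lang--Weil, it suffices to show that the geometric monodromy group of the hyperplane sections of the canonical curve is $S_{2g-2}$. It is $2$-transitive, since the triples $(P,Q,H)$ with $P\ne Q$ on $H$ form a projective bundle over $C^2\setminus\Delta$. The incidence variety of pairs $(P,H)$ is smooth. So a canonical divisor with one double point and otherwise simple points yields a transposition, and it remains to find one over $\bar k$.

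There are at most two pencils of degree $3$, and they are separable. Hence $|\kappa-2P|$ has no base point for general $P$. The morphism it defines is separable. Otherwise the Frobenius twist of $C$ would carry a linear system of dimension $g-3$ and degree at most $g-2$, and Clifford's theorem would give $2(g-3)<g-2$. So a general member of $|\kappa-2P|$ is reduced and avoids $P$.
\end{proof}

\subsection{Detecting tangency}
For $L\in\Pic^{g-1}$, let $T_L\subseteq C\times C$ be the preimage of $\Theta$ under $(x,y)\mapsto L-x+y$. By the seesaw principle, it is the zero scheme of a section of
\begin{equation}\label{bundle}
\cO(\Delta)\otimes p_1^*L\otimes p_2^*(\kappa-L).
\end{equation}
At a point with $E=L-x+y$, its equation has differential $\omega_E(y)-\omega_E(x)$ if $h^0(E)=1$, and $0$ otherwise. If $D+D^*$ is a split canonical divisor with $\deg D=g-1$ and $h^0(D)=1$, then
\begin{equation}\label{degenerate}
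T_D=\Delta+D\times C+C\times D^*.
\end{equation}
Indeed, $T_D$ is a divisor, since the differential is non-zero at a general point of $\Delta$. It contains the right-hand side, which is reduced and has the same class.

Take indices $i$ modulo $3$, and put $Y=(\Pic^{g-1})^3$. For $L\in Y$, let $X_L\subseteq C^3$ be the scheme defined by $(x_i,x_{i+1})\in T_{L_i}$ for all $i$. It is the fibre over $L$ of
\[
\Phi\colon C^3\times\Theta^3\to Y,\qquad(x,E)\mapsto(E_i+x_i-x_{i+1})_i.
\]
A point is reduced and isolated in its fibre exactly if all $h^0(E_i)=1$ and the Jacobian determinant
\[
\delta=\prod_i\omega_{E_i}(x_{i+1})-\prod_i\omega_{E_i}(x_i)
\]
is non-zero. At such points $\Phi$ is \'etale. Let $\cZ$ be the hypersurface $\delta=0$ in the smooth locus of $C^3\times\Theta^3$. It has dimension $3g-1$.

If $X_L$ is finite, its cycle is the product of the first Chern classes of three bundles of the form \eqref{bundle}. Expand this product, using that $\Delta$ has self-intersection $-\kappa$. We find:
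\begin{quote}
$(**)$ The length $\nu$ of $X_L$ depends only on $g$. The push-forward of its cycle to the $i$-th factor is linearly equivalent to an integral combination of $\kappa,L_1,L_2,L_3$ whose coefficients depend only on $g$ and $i$.
\end{quote}

\begin{lemma}\label{special}
There is $L\in Y(k)$ such that $X_L$ is finite and consists of $\nu-2$ reduced rational points and one further rational point $z$. The three classes $E_i$ at $z$ are good, and $z$ is a smooth point of $\cZ$.
\end{lemma}
\begin{proof}
By Lemma~\ref{split} and $(*)$, there are disjoint split canonical divisors $H_1,H_2$. Let $\Sigma$ be the union of their supports. Choosing $g-1$ points which impose independent conditions on $|\kappa|$, write $H_i=D_i+D_i^*$ with $h^0(D_i)=1$. Put $L_1=D_1$ and $L_2=D_2$.

Fix $a\in D_1$ and put $F_1=D_1-a$. The pencil $|\kappa-F_1|$ contains $a+D_1^*$, and its moving part has degree at least two. So some $b\in D_1^*$ is not a base point, which means $h^0(F_1+b)=1$. If $C$ is hyperelliptic, this forces $b$ to be the conjugate of $a$. Consequently, in all cases,
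\begin{equation}\label{ab}
h^0(b+x)=1\quad\text{for all points }x\ne a.
\end{equation}

Both $F_1+a$ and $F_1+b$ are good. Perturb $F_1$ in $C^{g-2}$ to a divisor $F$ such that $F+a$ and $F+b$ are still good, and $H_{F+b}$ avoids $\Sigma\setminus\{a,b\}$. The last condition holds for general $F$ by \eqref{ab}. For $E\in\Theta(k)$, put $L_3=E+b-a$. If $E=F+a$, then $L_3=F+b$, and so:
\begin{enumerate}
\item[(1)] $E$ is good, and $L_3+x$ and $\kappa-L_3+x$ are good for all $x\in\Sigma\setminus\{a,b\}$.
\end{enumerate}
This condition on $E$ is \'etale-open. So we can perturb $E$ to achieve in addition:
\begin{enumerate}
\item[(2)] $H_E$ avoids $\Sigma$, and $(b,a)$ is the only point of $\Sigma\times\Sigma$ on $T_{L_3}$.
\end{enumerate}
Here we use that $\Theta$ has no translation symmetry, and that $b-a+x_1-x_3\sim0$ only for $(x_3,x_1)=(b,a)$, by \eqref{ab}. Condition (2) implies $L_3\notin\Theta$. The classes $L_3+a=E+b$ and $\kappa-L_3+b=\kappa-E+a$ are then good as well.

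By \eqref{degenerate}, the first two divisors defining $X_L$ intersect in the following curves, each with multiplicity one. They are parametrized by $t\in C$, and $d_i,d_i^*$ run through the points of $D_i,D_i^*$.
\[
\begin{array}{llll}
(0)&(t,t,t),&(d_1,t,d_2^*);\\
(\mathrm{I})&(d_1,t,t),&(d_1,d_2,t),&(d_2,d_2,t);\\
(\mathrm{II})&(t,t,d_2^*),&(t,d_1^*,d_2^*),&(t,d_1^*,d_1^*).
\end{array}
\]
The curves (0) miss the third divisor. A curve of type (I) meets it in the divisor of $|L_3+x_1|$, and a curve of type (II) in the divisor of $|\kappa-L_3+x_3|$. In each case we get $g$ rational points with transversal intersection. So $X_L$ is finite and $\nu=2g(g^2-1)$.

If $t\notin\Sigma$ at such a point, it lies on only one component of each of the first two divisors. It is then reduced and is counted once. If $t\in\Sigma$, then $(x_3,x_1)=(b,a)$ by (2). This gives the points $(a,d_2,b)$, which also lie on only one component of each, and the point $z=(a,b,b)$. The latter is counted twice, on $(a,t,t)$ and on $(t,b,b)$.

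At $z$ we have $(E_1,E_2,E_3)=(F_1+b,D_2,E)$. These classes are good, and their differentials have divisors $H_1,H_2,H_E$. Fix them, fix $x_2=x_3=b$, and let $x_1$ vary. Then $\delta$ is a non-zero multiple of $\omega_{E_1}(x_1)$, which has a simple zero at $a$. So $\cZ$ is smooth at $z$.
\end{proof}

\begin{proposition}\label{transfer}
There are $\gg q^{3g-1}$ points $(x,E)\in C(k)^3\times\Theta(k)^3$ such that all $E_i$ are good and
\begin{equation}\label{holonomy}
\prod_i\frac{\omega_{E_i}(x_i)}{\omega_{E_i}(x_{i+1})}=1,\qquad
\prod_i\frac{\omega_{\psi E_i}(\psi x_i)}{\omega_{\psi E_i}(\psi x_{i+1})}=1,
\end{equation}
with all numerators and denominators non-zero.
\end{proposition}
\begin{proof}
The set of $L$ for which $X_L$ is finite and has $\nu-2$ distinct reduced rational points is \'etale-open in $Y$. By Lemma~\ref{special} and $(*)$, there are $\gg q^{3g-1}$ points $(x,E)\in\cZ(k)$ which lie over this set and have good $E_i$. For each of them, $X_L$ consists of $\nu-2$ simple points and the double point $x$. In particular, distinct points give distinct $L$.

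The map $\Phi'$ for $C'$ is proper, has irreducible source, and has a finite non-empty fibre. So its infinite fibres lie over a subset of codimension at least two. After discarding $O(q^{3g-2})$ points, we may assume that $X'_{\psi L}$ is finite.

The map $\psi$ takes $X_L(k)$ bijectively to $X'_{\psi L}(k)$. Subtract these $\nu-1$ points from the cycle of $X'_{\psi L}$. What remains is effective of degree one, so it is a rational point $y$. By $(**)$, we have $y_i\sim\psi x_i$ for all $i$, hence $y=\psi x$. Thus $\psi x$ is a non-reduced point, and $\delta'$ vanishes at $(\psi x,\psi E)$.

Finally, the locus where both products in $\delta$ vanish has codimension two in $C^3\times\Theta^3$, since $|\kappa|$ has no base points. The same holds for $C'$. Discarding these points gives \eqref{holonomy}.
\end{proof}

\subsection{From tangency to an isomorphism}

\begin{proposition}\label{functions}
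There are $\sigma\in\operatorname{Aut}(k)$ and non-constant functions $u$ on $C$ and $u'$ on $C'$, of degree at most $g$, such that $u'(\psi w)=\sigma(u(w))$ for $\gg q$ points $w\in C(k)$.
\end{proposition}
\begin{proof}
In Proposition~\ref{transfer}, write $E_i=F_i+w_i$ with $F_i\in C(k)^{g-2}$ and $w_i\in C(k)$. Then $|\kappa-F_i|$ is a pencil of degree $g$, and none of $w_i,x_i,x_{i+1}$ is a base point. Let $\eta,\eta_0$ be a basis of the differentials vanishing on $F_i$, and put $u_i=\eta/\eta_0$. Then $\omega_{F_i+w}=\eta-u_i(w)\eta_0$. So the $i$-th factor in \eqref{holonomy} is a M\"obius function of $u_i(w_i)$. It is non-constant unless $u_i(x_i)=u_i(x_{i+1})$, in which case we call $i$ degenerate. Define $u_i'$ likewise from $\psi F_i$. As $\psi$ preserves $h^0$, it matches the base points of the two pencils, and the fibres of $u_i$ and $u_i'$ on the other rational points.

Fix $F=(F_1,F_2,F_3)$. There are $O(q^2)$ triples $x$ with a degenerate index, and $O(q)$ with three degenerate indices. Unless all three are degenerate, \eqref{holonomy} has $O(q^2)$ solutions $w$. So only $O(q^{3g-2})$ of our points have a degenerate index. By the pigeonhole principle, we can fix $F,x_2,x_3$ such that, for $\gg q$ values of $x_1$, no index is degenerate and \eqref{holonomy} has $\gg q^2$ solutions $w$.

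For such an $x_1$, trivialize the cotangent spaces at the $x_i$ and $\psi x_i$. As $w_i$ varies, the pairs formed by the $i$-th factors of the two products in \eqref{holonomy} make up a set $A_i\subseteq k^\times\times k^\times$ of size at most $q$. The equation $a_1a_2a_3=1$ has $\gg q^2$ solutions with $a_i\in A_i$. By two applications of Cauchy--Schwarz, $b_1b_2=b_3b_4$ has $\gg q^3$ solutions in $A_1$.

Choose $u=u_1$ and $u'=u_1'$ with $u(x_2)=u'(\psi x_2)=\infty$. Let $U$ be the set of pairs $(u(w),u'(\psi w))$, where $w\in C(k)$ is neither a base point nor a pole of $u$. In the ring $k\times k$, differences of distinct elements of $U$ are invertible. The set $A_1$ lies in a dilate of $U-a$, where $a\in U$ is the pair given by $x_1$. Letting $x_1$ vary, we see that $U$ satisfies the hypothesis of Lemma~\ref{sumproduct}. It remains to change $u'$ by a M\"obius transformation.
\end{proof}

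\begin{proof}[Proof of Theorem~\ref{curve}]
Twisting the $k$-structure of $C'$, we may assume that $\sigma$ is the identity. The curve $u=u'$ in $C\times C'$ has bounded bidegree. So one of its geometric components, $Z$, contains $(w,\psi w)$ for all $w$ in a set $W\subseteq C(k)$ with $|W|\gg q$. Conjugate components meet in boundedly many points, so $Z$ is defined over $k$. Both projections of $Z$ are finite.

Consider the sum map $Z^{g+1}\to\Pic^{g+1}(C)\times\Pic^{g+1}(C')$. If it were generically finite, the tuples from $W$ would have $\gg q^{g+1}$ distinct images. But these images lie in the graph of $\psi$, which has $O(q^g)$ elements in each degree. So the dimensions of $Z,\,Z+Z,\dots$ stop growing at a value at most $g$. Hence $Z-Z$ lies in an abelian subvariety of dimension at most $g$ of the product of the Jacobians, namely the connected stabilizer of such a sum. This subvariety surjects onto both Jacobians, and so both projections have finite kernel.

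If $(w,w_1')$ and $(w,w_2')$ lie in $Z(\bar k)$, then $w_1'-w_2'$ lies in a fixed finite group. A non-zero class is a difference of two points in at most two ways. So $Z\to C$ is injective on geometric points outside a finite set, and likewise $Z\to C'$. Thus $k(Z)$ is purely inseparable over $k(C)$ and over $k(C')$. This means that $k(C)=k(Z)^{p^a}$ and $k(C')=k(Z)^{p^b}$ for some $a,b$. The map $f\mapsto f^{p^{b-a}}$ gives an isomorphism of schemes $\varphi\colon C\to C'$ with $\varphi(w)=\psi w$ for all $w\in W$.

The automorphism $\theta=\varphi_*^{-1}\psi$ of $\Pic(C)$ preserves $C(k)$ and fixes $W$. Sums of $g$ points of $W$ give $\gg q^g$ distinct classes. So the fixed subgroup of $\theta$ has bounded index, and $\theta-1$ has bounded image. Using again that a non-zero class is a difference of points in at most two ways, we see that $\theta$ fixes all but $O(1)$ rational points.

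These points generate $\Pic(C)$. Otherwise some non-trivial character $\chi$ of finite order would be trivial on them. It would then be non-trivial on $\Pic^0(C)$, contradicting Weil's bound $|\sum_{w\in C(k)}\chi(w)|\le(2g-2)\sqrt q$. Hence $\theta=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
Let $C,C'$ be the curves of $K,K'$. Suppose that the C*-algebras are isomorphic. By Proposition~\ref{necessary} there is a matching $(\beta,\psi_0)$. By Lemma~\ref{match}, $q=q'$ and $S'=\{\infty'\}$.

Restriction and degree embed $\Pic(C)$ into $Cl\times\Z$. Every divisor class has a representative avoiding $\infty$, so the image is generated by the primes of $R$. Therefore $\psi_0\times\mathrm{id}$ restricts to a degree-preserving isomorphism $\psi\colon\Pic(C)\to\Pic(C')$ with $\psi[\fp]=[\beta\fp]$. The class $[\infty]$ is the generator of positive degree of the kernel of $\Pic(C)\to Cl$. Hence $\psi[\infty]=[\infty']$.

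So $\beta$, extended by $\infty\mapsto\infty'$, gives a bijection between effective divisors which is compatible with $\psi$. It follows that $\psi$ preserves $h^0$, and in particular $C'$ has genus $g$. By Theorem~\ref{curve}, $\psi$ is induced by an isomorphism $K\cong K'$. This isomorphism takes $\infty$ to a place equivalent to $\infty'$. If $\deg\infty=1$, that place is $\infty'$, and $R\cong R'$.

Conversely, let $K=K'$ and $\infty\sim\infty'$. Then $Cl=Cl'$, and exchanging $\infty$ with $\infty'$ gives a matching. Now apply Lemma~\ref{match} and Theorem~\ref{main}.
\end{proof}

\appendix
\section{A sum-product lemma}

The following argument adapts the method of Bourgain, Katz and Tao \cite{BoKT} to the ring $k\times k$, where $k=\F_q$. We use the Balog--Szemer\'edi--Gowers theorem and the Pl\"unnecke--Ruzsa inequalities \cite[Chapters~2 and~6]{TV}. Implied constants depend only on $\varepsilon$, and $q$ is large.

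\begin{lemma}\label{sumproduct}
Let $U\subseteq k\times k$ be such that differences of distinct elements are invertible. Suppose that
\[
(b_1-a)(b_2-a)=(b_3-a)(b_4-a)\ne0
\]
has at least $\varepsilon q^4$ solutions in $U$. Then there are $\sigma\in\operatorname{Aut}(k)$ and $m\in PGL_2(k)$ such that $t'=m(\sigma(t))$ for $\gg q$ points $(t,t')\in U$.
\end{lemma}
\begin{proof}
Note that $|U|\le q$. For $a\in U$ and a unit $\lambda$, let $n(a,\lambda)$ be the number of $b\in U\setminus\{a\}$ with $a+\lambda(b-a)\in U$. Then $n\le q$, $\sum n\le q^3$ and $\sum n^2\ge\varepsilon q^4$. So $n(a,\lambda)\gg q$ for $\gg q^2$ pairs with $\lambda\neq1$. For these pairs $\lambda-1$ is a unit, so the affine maps $\ell(b)=a+\lambda(b-a)$ are distinct.

By the pigeonhole principle, we can fix $t_0\ne t_1$ in $U$ such that there are $\gg q^3$ pairs $(\ell,t)$ with $t\in U\setminus\{t_0,t_1\}$ and $\ell(t_0),\ell(t_1),\ell(t)\in U$. The map $\ell$ is determined by $y_0=\ell(t_0)$ and $y_1=\ell(t_1)$, and
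\[
\ell(t)=\frac{t_1-t}{t_1-t_0}\,(y_0+\xi_ty_1),\qquad\xi_t=\frac{t-t_0}{t_1-t}.
\]
So for $\gg q$ values of $t$, the sum $y_0+\xi_ty_1$ lies in a fixed dilate of $U$ for $\gg q^2$ pairs $(y_0,y_1)\in U^2$.

Write $P\approx Q$ if $|P|,|Q|\gg q$ and $|P+Q|\ll q$. By Ruzsa's inequalities this relation is transitive, up to a change of constants. The Balog--Szemer\'edi--Gowers theorem gives $A_t,B_t\subseteq U$ with $A_t\approx\xi_tB_t$. Apply Cauchy--Schwarz to the sets $A_t\times B_t$. We find $s$ such that $|A_s\cap A_t|\gg q$ and $|B_s\cap B_t|\gg q$ for $\gg q$ values of $t$. With $B=B_s$, we then have
\[
\xi_tB\approx\xi_t(B\cap B_t)\approx A_s\cap A_t\approx\xi_sB.
\]

Put $Q_c=\{\xi\in k\times k:|B+\xi B|\le cq\}$. We have shown that, for some bounded $c$, the set $Q_c$ contains $\xi_t/\xi_s$ for $\gg q$ values of $t$. If $\xi\ne0$ is a zero divisor, then $|B+\xi B|=|B|^2$. So for bounded $c$, all non-zero elements of $Q_c$ are units. By the Pl\"unnecke--Ruzsa inequalities, sums, differences, products and inverses of elements of $Q_c$ lie in $Q_{c'}$, with $c'$ bounded in terms of $c$. Taking differences, we see that the first projection is injective on $Q_c$ for every bounded $c$.

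If a subset of $k$ has more than $\sqrt q$ elements, then every element of $k$ is a quotient of two of its differences. Hence, for some bounded $c_1\geq c$, the set $Q_{c_1}$ is the graph of a map $\sigma\colon k\to k$. By injectivity, $Q_{c_1'}=Q_{c_1}$. So this graph is closed under the ring operations, and $\sigma$ is an automorphism. Each coordinate of $\xi_t/\xi_s$ is a M\"obius function of the corresponding coordinate of $t$, and the lemma follows.
\end{proof}

\end{document}
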